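\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\Vr}{\mathscr{V}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\father}[1]{\overleftarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Critical particle number for fermions in the plane]{Hardy inequality and critical particle number for fermions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

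\begin{document}

\begin{abstract}
We study the best constant $\kappa_N$ in the Hardy inequality for $N$ fermions in the plane. We prove that $4/\kappa_N-\ln N$ converges and identify its limit. This yields the asymptotics of the number of particles at which the system collapses, and the shape of the almost optimal states. The singularity of the interaction is controlled by a Hardy inequality on a weighted tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the plane, the Laplacian does not control the potential $|x|^{-2}$. The Pauli principle restores this control. For $N\geq2$ there is a largest constant $\kappa_N>0$ such that
\begin{equation}\label{e:Hardy}
\kappa_N\int_{\R^{2N}}\sum_{i<j}\frac{|\psi(X)|^2}{|x_i-x_j|^2}\,dX\leq\int_{\R^{2N}}|\nabla\psi(X)|^2\,dX
\end{equation}
for all $\psi\in H^1(\R^{2N})$ that are antisymmetric in $X=(x_1,\dots,x_N)$, $x_i\in\R^2$, see \cite{HHLT}. If the particles attract each other through $-\kappa|x_i-x_j|^{-2}$, their energy is non-negative when $\kappa\leq\kappa_N$. Otherwise it is unbounded from below, by scaling. The question addressed in this paper is how many particles can be assembled before this collapse occurs. In other words, we look for the behavior of the \emph{critical particle number}
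\[
N_c(\kappa):=\max\{N\geq 2,\ \kappa_N\geq\kappa\},\qquad\mbox{as }\kappa\to0^+.
\]

Let us fix some vocabulary. We set $w(X):=\sum_{i<j}|x_i-x_j|^{-2}$ and
\[
W(\psi):=\int w\,|\psi|^2,\qquad T(\psi):=\int|\nabla\psi|^2,
\]
where the integrals run over the domain of $\psi$. A \emph{square} is a set $Q=z+[0,\ell_Q)^2$. Its area is $|Q|$, and $U:=[0,1)^2$. Halving the sides of $Q$ produces its four \emph{sons}. The iterated sons of a fixed square $\omega$, together with $\omega$, are the \emph{dyadic squares} with \emph{root} $\omega$. The \emph{father} of a dyadic square $Q\neq\omega$ is written $\father Q$. Configurations $X$ always consist of distinct points, and $n_B$ is the number of points of $X$ in a set $B$.

For relativistic fermions in $\R^3$ with Newtonian attraction, the critical number is the Chandrasekhar limit. Its asymptotics were proved by Lieb and Yau \cite{LY}. Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{FHLS} treated the analog of \eqref{e:Hardy} in dimension $d\geq3$ and showed that $N^{1-2/d}\kappa_N$ converges. In both works, a variational problem for the density of particles gives $N_c$ up to a factor $1+o(1)$.

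Dimension two is critical. The bound of \cite{HHLT} is $\kappa_N\geq4/N$. It was conjectured in \cite{FHLS}, where the upper bound is proved, that
\begin{equation}\label{e:first}
\lim_{N\to\infty}\kappa_N\ln N=4.
\end{equation}
This has recently been established by Schulz \cite{Sch} and, independently, by Visconti \cite{Vis}, who covers the critical power of the Laplacian in every dimension. However, \eqref{e:first} only gives $N_c(\kappa)=e^{(4+o(1))/\kappa}$. It also selects no density, because all smooth profiles produce the same leading term. A planar counterpart of the theorem of Lieb and Yau requires the knowledge of $1/\kappa_N$ up to an error that tends to zero.

We now introduce the variational problem that governs this order. Let $\hat f$ be the unitary Fourier transform of $f$. Let $\Hr$ be the space of real $f\in L^1(\R^2)$ such that $\|f\|_{\log}^2:=\int\ln(2+|p|)|\hat f(p)|^2dp$ is finite, with the norm $\|f\|_1+\|f\|_{\log}$. On $\Hr$ we set
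\[
\Lc(f,g):=\int_{\R^2}\ln(|p|^2)\,\overline{\hat f(p)}\,\hat g(p)\,dp,\qquad
\Fc(f):=\int_{\R^2}f^2\ln(4\pi|f|)\,dx-\Lc(f,f),
\]
and we define
\begin{equation}\label{e:Lambda}
\Lambda:=\sup\left\{\frac{\Fc(\rho)}{\|\rho\|_2^2},\ \ 0\leq\rho\in\Hr,\ \|\rho\|_1=1\right\}.
\end{equation}
The quotient is invariant under translations and under the dilations $\rho\mapsto t^2\rho(t\,\cdot)$. We denote by $\Mc$ the set of maximizers.

To reach \eqref{e:Lambda}, we compare an arbitrary state with a collection of local Fermi seas. The main obstacle comes from the particles that lie outside these seas. They carry little energy, but they may cluster on any number of scales, and the interaction is attractive and not integrable. We control them with an idea of Gol\'enia \cite{Gol}. He bounds the Laplacian of a weighted tree from below by a potential, with the help of a positive weight that is built recursively from father to son. We apply this to a tree generated by the particles themselves.

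Let $X\in\omega^N$ and $1\leq K<N$. A dyadic square is \emph{heavy} if $n_Q>K$. The heavy squares and their sons form a finite tree $\Vr_K$. Its set of leaves,
\[
\tau_K(X):=\{R\neq\omega,\ n_R\leq K<n_{\father R}\},
\]
is a partition of $\omega$. We give the weight $|Q|$ to the edge joining $Q$ to $\father Q$, and we set $\rho_Q:=n_Q/|Q|$.

\begin{proposition}\label{p:tree}
Let $f:\Vr_K\to\C$ vanish on the empty squares. Then
\begin{equation}\label{e:tree}
\sum_{Q\in\Vr_K\setminus\{\omega\}}|Q|\,\ln\Big(\frac{\rho_Q}{\rho_{\father Q}}\Big)\,|f(Q)|^2\leq4\sum_{Q\in\Vr_K\setminus\{\omega\}}|Q|\,|f(Q)-f(\father Q)|^2.
\end{equation}
In particular,
\begin{equation}\label{e:tree2}
\ln4\sum_{Q\in\Vr_K}\frac{n_Q^2}{|Q|}\leq\sum_{R\in\tau_K}\Big(4+\ln\frac N{n_R}\Big)\frac{n_R^2}{|R|}.
\end{equation}
In the sums that contain a logarithm, the empty squares are omitted.
\end{proposition}

The depth of the tree, which is arbitrary, does not appear in \eqref{e:tree2}. Our main result is the following, where $\gamma$ is Euler's constant.

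\begin{theorem}\label{t:main}
The following statements hold.
\begin{enumerate}
\item[a)] One has $\gamma+\ln2-\frac12\leq\Lambda\leq2\gamma$, and $\Mc$ is not empty.
\item[b)] As $N\to\infty$,
\begin{equation}\label{e:main}
\frac4{\kappa_N}=\ln N+\Lambda-\frac12+o(1).
\end{equation}
For large $N$, the remainder is bounded from above by $C(\ln\ln N)^{4/3}(\ln N)^{-1/3}$.
\item[c)] As $\kappa\to0^+$,
\[
N_c(\kappa)=\big(e^{1/2-\Lambda}+o(1)\big)\,e^{4/\kappa}.
\]
\item[d)] Let $\psi_N\in H^1(\R^{2N})\setminus\{0\}$ be antisymmetric, with $W(\psi_N)/T(\psi_N)\geq1/\kappa_N-o(1)$. Set
\[
d(X):=\inf_{\sigma\in\Mc}\ \sup_B\Big|\frac{n_B}N-\int_B\sigma\Big|,
\]
where $B$ runs over the rectangles with sides parallel to the axes. Then, for all $\varepsilon>0$,
\[
\int_{\{d(X)>\varepsilon\}}|\nabla\psi_N|^2=o\big(T(\psi_N)\big).
\]
\end{enumerate}
\end{theorem}

The two constants in \eqref{e:main} have different origins. The number $\Lambda$ accounts for the macroscopic profile, and $-1/2$ comes from the exchange energy of the free Fermi gas. In the plane, these two effects are of the same order. By a), the prefactor in c) lies between $0.51$ and $0.77$, and the limit \eqref{e:first} is approached from below. As far as we know, neither the existence of the limit of $4/\kappa_N-\ln N$ nor a statement like d) has been obtained before.

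In d), configurations are weighted by the kinetic energy and not by $|\psi_N|^2$. This is necessary, since one can add to $\psi_N$ a very flat function which carries most of the norm and almost no energy. We do not have a closed formula for $\Lambda$, and we do not know whether the maximizer is unique up to the symmetries.

Apart from \cite{Gol}, we borrow several devices. Neumann bracketing for fermions goes back to Dyson and Lenard \cite{DL}, see also \cite{LS}. Dyadic squares sorted by their occupation, and sums of Neumann eigenvalues, are the tools of Schulz's proof of \eqref{e:first}. Averaging over translated grids is classical, e.g., \cite{GJ}. Bach \cite{Ba} and Graf and Solovej \cite{GS} extracted the exchange energy from the smallness of the number of particles outside a Fermi sea. Their inequalities are designed for repulsive forces, whereas we need the opposite bound.

The paper is arranged as follows. Section \ref{s:general} collects the basic facts about $\Fc$ and about dyadic partitions. In Section \ref{s:sing} we prove Proposition \ref{p:tree} and deduce a many-particle Hardy inequality with Neumann boundary conditions. Points b) and c) are proved in Section \ref{s:sea}. Section \ref{s:optimal} deals with the existence of maximizers and with d). An appendix contains the computations for the free Fermi gas in a square.

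\vskip1mm
\noindent\textbf{Notation:} The letter $C$ stands for absolute constants, which may change from line to line. We write $\bone_B$ for the indicator function of $B$, and $3Q$ for the square concentric with $Q$ of side $3\ell_Q$. We set $0\ln0:=0$ and $\lambda_0:=\Fc(\bone_U)$. The Hardy--Littlewood maximal function of $f$ is $Mf$.

\section{General properties}\label{s:general}

\subsection{The logarithmic form}
The form $\Lc$ is that of the logarithmic Laplacian, see \cite{CW}. The facts we need follow from the identities
\begin{equation}\label{e:frullani}
\ln|p|^2=\int_0^\infty\big(e^{-t}-e^{-t|p|^2}\big)\frac{dt}t,\qquad
\frac1{\pi|z|^2}=\int_0^\infty H_t(z)\frac{dt}t,
\end{equation}
where $H_t(z):=(4\pi t)^{-1}e^{-|z|^2/4t}$.

\begin{lemma}\label{l:log}
Let $\nu$ be a complex measure on $\R^2$ with $\int(1+|\ln|p||)\,d|\nu|<\infty$, and set $G(z):=\int e^{\rmi p\cdot z}d\nu(p)$. If $G\geq0$ and $G(0)=0$, then
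\[
\int_{\R^2}\frac{G(z)}{|z|^2}\,dz=-\pi\int\ln|p|^2\,d\nu(p).
\]
\end{lemma}
\begin{proof}
Since $\nu(\R^2)=0$, we have $\int H_tG=\int(e^{-t|p|^2}-e^{-t})\,d\nu$. Integrate against $dt/t$. Fubini's theorem applies, because $e^{-t|p|^2}-e^{-t}$ has a constant sign for each $p$.
\end{proof}

A \emph{step function} is a function $\rho=\sum_{R\in\tau}n_R|R|^{-1}\bone_R$, where $\tau$ is a finite family of disjoint squares and the $n_R$ are non-negative real numbers. Step functions belong to $H^s$ for $s<1/2$, hence to $\Hr$. We set
\[
\Ic_\tau(f,g):=\sum_{R,R'\in\tau,\ R\neq R'}\int_R\int_{R'}\frac{f(x)g(y)}{|x-y|^2}\,dy\,dx.
\]
Lemma \ref{l:log} with $G(z)=|R\cap(R'-z)|$ gives $\int_R\int_{R'}|x-y|^{-2}=-\pi\Lc(\bone_R,\bone_{R'})<\infty$ for $R\neq R'$. The diagonal terms of $\Lc(\rho,\rho)$ are computed by scaling, and we obtain
\begin{equation}\label{e:step}
\Fc(\rho)=\sum_{R\in\tau}\frac{n_R^2}{|R|}(\ln n_R+\lambda_0)+\frac1\pi\,\Ic_\tau(\rho,\rho).
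\end{equation}

\begin{proposition}\label{p:Lambda}
The supremum \eqref{e:Lambda} may be restricted to step functions. If $0\leq\rho\in\Hr$ and $\|\rho\|_2=1$, then
\begin{equation}\label{e:logsob}
\Fc(\rho)\leq2\gamma-\int\rho^2\ln\rho.
\end{equation}
Moreover, $\gamma+\ln2-\frac12\leq\Lambda\leq2\gamma$, and
\begin{equation}\label{e:Fbound}
\Fc(f)\leq(\Lambda+\ln\|f\|_1)\,\|f\|_2^2,\qquad\mbox{for all }f\in\Hr.
\end{equation}
\end{proposition}
\begin{proof}
Let $0\leq\rho\in\Hr$. By mollifying and truncating, we approximate $\rho$ in $\Hr$ by non-negative functions of $C_c^\infty$. The averages of such a function over finer and finer grids converge uniformly, and have bounded supports and bounded total variations. They therefore converge in $H^{1/4}$. Hence there are step functions $\rho_k$ that tend to $\rho$ in $\Hr$ and almost everywhere.

The form $\Lc$ is continuous on $\Hr$. The negative part of $t^2\ln t$ is a Lipschitz function, and Fatou's lemma applies to its positive part. Thus $\liminf\int\rho_k^2\ln\rho_k\geq\int\rho^2\ln\rho$. This proves the first claim and reduces \eqref{e:logsob} to step functions.

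For these, \eqref{e:logsob} is Beckner's logarithmic Sobolev inequality \cite{Be}. It is obtained by differentiating at $s=0$ the sharp Sobolev inequality of Lieb \cite{Li},
\[
(4\pi)^s\,\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\|\rho\|_{2/(1-s)}^2\leq\int|p|^{2s}|\hat\rho|^2\,dp,\qquad0\leq s<1.
\]

In \eqref{e:Lambda} we may assume $\|\rho\|_2=1$, after a dilation. Jensen's inequality then gives $\int\rho^2\ln\rho\geq-\ln\int\rho=0$, so that $\Lambda\leq2\gamma$. The lower bound is the value of the quotient for $\rho=(2\pi)^{-1}e^{-|x|^2/2}$.

For $f\geq0$, \eqref{e:Fbound} follows by homogeneity. Finally, \eqref{e:frullani} gives
\[
\Lc(f,f)=\int_0^\infty\big(e^{-t}\|f\|_2^2-\langle f,H_t*f\rangle\big)\frac{dt}t\in(-\infty,\infty],\qquad\mbox{for }f\in L^1\cap L^2.
\]
Since $H_t\geq0$, we see that $f\in\Hr$ implies $|f|\in\Hr$ and $\Fc(f)\leq\Fc(|f|)$.
\end{proof}

\subsection{Dyadic partitions}
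We record two elementary estimates. Call a heavy square \emph{terminal} if none of its sons is heavy. Every heavy square contains a terminal one. The sum of $1/|Q'|$ over the dyadic squares $Q'\supset Q$ is at most $4/(3|Q|)$. Therefore
\begin{equation}\label{e:terminal}
\sum_{R\in\tau_K}\frac1{|R|}\leq16\sum_{Q\ \mathrm{heavy}}\frac1{|Q|}\leq\frac{64}3\sum_{Q\ \mathrm{terminal}}\frac1{|Q|}.
\end{equation}

Next, we shall use the random root $\omega_v:=v+[0,2)^2$, where $v$ is uniformly distributed in $[-1,0]^2$. It always contains $U$. For $x,y\in U$ and $\ell\in\{1,\frac12,\frac14,\dots\}$, we have
\begin{equation}\label{e:separate}
\mathbb P\big(x\mbox{ and }y\mbox{ lie in different dyadic squares of side }\ell\big)\leq\frac{2|x-y|}\ell.
\end{equation}

\subsection{Neumann bracketing}
Our partitions depend on the configuration, so we state precisely which ones can be used for bracketing. A \emph{rule} assigns to each $X\in\omega^N$, in a measurable way, a finite family $\tau(X)$ of disjoint dyadic squares. We require that the validity of ``$Q\in\tau(X)$'' does not change when the points that lie in $Q$ are moved inside $Q$. For instance, $\tau_K$ is a rule.

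\begin{lemma}\label{l:bracket}
Let $\tau$ be a rule. For $n\geq1$, let $A_n$ be a symmetric function on $U^n$ such that $\int A_n|\varphi|^2\leq T(\varphi)$ for all antisymmetric $\varphi\in H^1(U^n)$, and set $A_0:=0$. Let $X_Q\in U^{n_Q}$ be obtained by rescaling the points of $X$ that lie in $Q$. Then, for all antisymmetric $\psi\in H^1(\omega^N)$,
\[
\int\sum_{Q\in\tau(X)}\frac{A_{n_Q}(X_Q)}{|Q|}\,|\psi|^2\,dX\leq\int_{\{\tau(X)\neq\emptyset\}}|\nabla\psi|^2\,dX,
\]
provided that the left hand side converges absolutely.
\end{lemma}
\begin{proof}
Fix $Q$ and $J\subset\{1,\dots,N\}$. Consider the set of $X$ such that $Q\in\tau(X)$ and $\{j,\ x_j\in Q\}=J$. Up to a null set, it is a product $Q^J\times B$, where $B$ is a set of values of the other variables. Apply the rescaled hypothesis in the variables $(x_j)_{j\in J}$, integrate over $B$, and sum over $Q$ and $J$. The squares of $\tau(X)$ are disjoint, so each $|\nabla_j\psi(X)|^2$ is counted at most once.
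\end{proof}

\section{Controlling the singularity}\label{s:sing}

\subsection{A Hardy inequality on the dyadic tree}
Let $h$ be a positive function on the vertices of a graph. On an edge $\{x,y\}$, one has
\begin{equation}\label{e:edge}
|f(x)-f(y)|^2\geq\Big(1-\frac{h(y)}{h(x)}\Big)|f(x)|^2+\Big(1-\frac{h(x)}{h(y)}\Big)|f(y)|^2.
\end{equation}
Summing over the weighted edges gives the Hardy inequality of \cite[Proposition 1.1]{Gol}; see also \cite{HK} for the underlying ground state transform. On a tree, the ratios of $h$ along the edges can be prescribed freely. In \cite{Gol} they are adapted to the degree. We adapt them to the variation of the density.

\begin{proof}[Proof of Proposition \ref{p:tree}]
Set $r(u):=(1-\frac14\ln u)^{-1}$ for $u\in(0,4]$, and $r(0):=0$. Since $r\leq2$ and $r''=r^2(r-2)/(8u^2)$, the function $r$ is concave on $[0,4]$. Define
\[
h(\omega):=1,\qquad h(Q):=r(u_Q)\,h(\father Q),\qquad\mbox{where }u_Q:=\rho_Q/\rho_{\father Q}\in[0,4].
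\]
By \eqref{e:edge},
\[
|f(Q)-f(\father Q)|^2\geq\big(1-r(u_Q)\big)|f(\father Q)|^2+\tfrac14\ln(u_Q)\,|f(Q)|^2.
\]
If $Q$ is empty, this holds with the last term omitted. The mean of $u_Q$ over the four sons of a heavy square is $1$. By concavity, the mean of $r(u_Q)$ is at most $r(1)=1$. Multiplying by $|Q|$ and summing over $Q$, we get \eqref{e:tree}.

Now take $f(Q)=\rho_Q$, and set $E_Q:=n_Q^2/|Q|$. For a heavy square $Q$ with sons $S$,
\begin{equation}\label{e:pyth}
\sum_S|S|\,(\rho_S-\rho_Q)^2=\sum_SE_S-E_Q\geq0.
\end{equation}
Hence the right hand side of \eqref{e:tree} equals $4(\sum_{R\in\tau_K}E_R-E_\omega)$. Let $b_Q:=\ln(N/n_Q)\geq0$, so that $\ln u_Q=\ln4-(b_Q-b_{\father Q})$. A summation by parts and \eqref{e:pyth} give
\[
\sum_{Q\neq\omega}E_Q\,(b_Q-b_{\father Q})=\sum_{R\in\tau_K}E_Rb_R+\sum_{Q\ \mathrm{heavy}}b_Q\Big(E_Q-\sum_SE_S\Big)\leq\sum_{R\in\tau_K}E_Rb_R.
\]
We insert this in \eqref{e:tree} and add the inequality $(\ln4)E_\omega\leq4E_\omega$ to obtain \eqref{e:tree2}.
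\end{proof}

\subsection{The case of a square}
The next bound has the same order as \eqref{e:first}. We need it without any boundary condition.

\begin{proposition}\label{p:neumann}
For $n\geq1$ and all antisymmetric $\varphi\in H^1(U^n)$, one has
\[
W(\varphi)\leq C\ln(2n)\,T(\varphi).
\]
\end{proposition}
\begin{proof}
Let $n\geq2$. We first prove that, for any root $\omega$ and any antisymmetric $\psi\in H^1(\omega^n)$,
\begin{equation}\label{e:dyadic}
\int\sum_{Q\ \mathrm{dyadic}}\frac{n_Q(n_Q-1)}{|Q|}\,|\psi|^2\leq C\ln(2n)\,T(\psi).
\end{equation}
Take $K=1$. By \eqref{e:tree2} and \eqref{e:terminal}, the sum over $Q$ is at most $C\ln(2n)\sum_{Q\ \mathrm{terminal}}|Q|^{-1}$. A terminal square contains $k\in\{2,3,4\}$ points, which lie in distinct sons.

Let $\Omega_k(Q)$ be the interior of the set of $k$-tuples of $Q^k$ that are not contained in a single son of $Q$. Up to a null set, it is a finite union of cubes. It is connected. Indeed, label the sons cyclically by $\Z/4\Z$. The cubes correspond to the non-constant words $(c_1,\dots,c_k)$, and two cubes share a face when one letter is changed by $\pm1$. For each $i\neq j$, these moves connect all the words with $c_i\neq c_j$. All these classes contain the word $(1,\dots,k)$.

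The Poincar\'e inequality therefore holds on $\Omega_k(Q)$. This set is invariant under permutations, so an antisymmetric function $\phi$ has mean zero on it. By scaling,
\[
\frac1{|Q|}\int_{\Omega_k(Q)}|\phi|^2\leq C\int_{\Omega_k(Q)}|\nabla\phi|^2.
\]
Apply this to $\psi$ in the variables $(x_j)_{j\in J}$, with $|J|=k$. Integrate the other variables over $\omega\setminus Q$, and sum over $J$, $Q$ and $k$. Given $X$, $j$ and $k$, there is at most one dyadic square that contains $x_j$, has $k$ points, and has no son with $k$ points. Thus each $|\nabla_j\psi|^2$ is counted at most three times. This proves \eqref{e:dyadic}.

Now extend $\varphi$ to a function $\psi$ that is even and $2$-periodic in each of its $2n$ real variables. This function is antisymmetric, and its kinetic energy on $\omega_v^n$ is $4^nT(\varphi)$. For $x,y\in U$, we have
\[
\int_{[-1,0]^2}\ \sum_{Q\ni x,y}\frac1{|Q|}\,dv\geq\frac1{128\,|x-y|^2},
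\]
where $Q$ runs over the dyadic squares with root $\omega_v$. If $|x-y|>1/4$, the root suffices. Otherwise, use \eqref{e:separate} with $4|x-y|\leq\ell<8|x-y|$.

We average \eqref{e:dyadic} over $v$ and keep only the pairs with $x_i,x_j\in U$. The other $n-2$ variables produce a factor $4^{n-2}$. This gives $4^{n-2}W(\varphi)\leq C\ln(2n)\,4^nT(\varphi)$.
\end{proof}

By scaling and density, the same inequality holds on $\R^{2N}$. In particular $W$ is continuous on the antisymmetric subspace of $H^1(\R^{2N})$, and it is enough to test \eqref{e:Hardy} on $C_c^\infty$. Note also that $\kappa_N$ is non-increasing. Indeed, adding a particle in a very flat state with disjoint support does not decrease $W$, and changes $T$ arbitrarily little.

\section{Comparison with the Fermi sea}\label{s:sea}

\subsection{Inside one square}
We show that a state of almost minimal kinetic energy cannot have much more interaction energy than the Fermi sea.

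\begin{proposition}\label{p:local}
There is $C_0>0$ with the following property. Let $n\geq1$ and let $\varphi\in H^1(U^n)$ be antisymmetric and normalized. Then
\begin{equation}\label{e:kinetic}
\delta(\varphi):=T(\varphi)-2\pi n^2+C_0n^{3/2}\geq n^{3/2},
\end{equation}
and, for all $\theta\in(0,1]$,
\begin{equation}\label{e:local}
W(\varphi)\leq\frac\pi2\,n^2\Big(\ln n+\lambda_0-\frac12\Big)+C\ln(2n)\big(\theta n^2+\theta^{-3}\delta(\varphi)\big).
\end{equation}
\end{proposition}
\begin{proof}
We use the annihilation operators, defined on antisymmetric functions of $k$ particles by $a(f)\phi:=\sqrt k\int\overline{f(x)}\,\phi(x,\cdot)\,dx$. They satisfy $\|a(f)\|\leq\|f\|_2$ and $a(f)^2=0$.

Let $(\mu_k,e_k)$ be the Neumann eigenvalues and eigenfunctions of $U$. Set $\mu:=4\pi n$, let $P$ be the projection onto the modes with $\mu_k\leq\mu$, and let $P^\perp:=1-P$. The occupation numbers $q_k:=\|a(e_k)\varphi\|^2$ belong to $[0,1]$, their sum is $n$, and $T(\varphi)=\sum\mu_kq_k$. We set
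\[
T^\perp:=\sum_{\mu_k>\mu}\mu_kq_k.
\]

\emph{The energy outside the sea.} By \eqref{e:weyl}, $\sum(\mu-\mu_k)_+\leq2\pi n^2+Cn^{3/2}$. Hence
\[
0\leq\sum_{\mu_k>\mu}(\mu_k-\mu)q_k\leq T(\varphi)-\mu n+\sum(\mu-\mu_k)_+\leq\delta(\varphi)-n^{3/2},
\]
if $C_0$ is large enough. This gives \eqref{e:kinetic}. Again by \eqref{e:weyl}, there are at most $C(\theta^2n+\sqrt n)$ eigenvalues in $(\mu,(1+\theta^2)\mu]$. The larger ones satisfy $\mu_k\leq2\theta^{-2}(\mu_k-\mu)$. Therefore
\begin{equation}\label{e:Tperp}
T^\perp\leq C\big(\theta^2n^2+\theta^{-2}\delta(\varphi)\big).
\end{equation}

For $n=1$, \eqref{e:local} follows from \eqref{e:kinetic}. Let $n\geq2$, and write $P_j$ for $P$ acting on $x_j$. We have $W(\varphi)=[\varphi]^2$, for the norm given by $[\phi]^2:=\binom n2\int|x_1-x_2|^{-2}|\phi|^2$. We decompose
\[
\varphi=P_1P_2\varphi+(P_1^\perp P_2+P_1P_2^\perp)\varphi+P_1^\perp P_2^\perp\varphi=:\varphi_0+\varphi_1+\varphi_2,
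\]
and we set $a_x:=a(P(\cdot,x))$.

\emph{Both particles in the sea.} We have $\sqrt{n(n-1)}\,\varphi_0(x,y,\cdot)=a_ya_x\varphi$. In a product $a(g)a(f)$, one may replace $g$ by its component orthogonal to $f$. Thus
\[
\|a_ya_x\varphi\|^2\leq P(x,x)P(y,y)-P(x,y)^2.
\]
This means that $[\varphi_0]^2\leq W_n$, where $W_n$ is the energy of the full sea, defined in \eqref{e:Wn}.

\emph{One particle in the sea.} Set $\phi_x:=\sqrt n\,(P_1^\perp\varphi)(x,\cdot)$. Then $\int_U\|\nabla_x\phi_x\|^2dx=T^\perp$ and $\mu\int_U\|\phi_x\|^2dx\leq T^\perp$. By antisymmetry,
\[
\sqrt{n(n-1)}\,\varphi_1(x,y,\cdot)=a_y\phi_x-a_x\phi_y=(a_y-a_x)\phi_x+a_x(\phi_x-\phi_y).
\]
By \eqref{e:Pbounds}, the squared norm of this vector is bounded by each of the quantities
\[
Cn\big(\|\phi_x\|^2+\|\phi_y\|^2\big)\qquad\mbox{and}\qquad Cn^2|x-y|^2\|\phi_x\|^2+Cn\|\phi_x-\phi_y\|^2.
\]
We use the first one when $|x-y|>n^{-1/2}$. This region contributes at most $C\ln(2n)T^\perp$ to $[\varphi_1]^2$. Elsewhere we use the second one. Since $U$ is convex, $\int_{U\cap(U-z)}\|\phi_{x+z}-\phi_x\|^2dx\leq|z|^2T^\perp$, so the contribution is at most $CT^\perp$. Hence $[\varphi_1]^2\leq C\ln(2n)T^\perp$.

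\emph{No particle in the sea.} We localize in the range of $P^\perp$, as in \cite{Le}. For $J\subset\{1,\dots,n\}$, the function $\varphi^J:=\prod_{j\in J}P_j^\perp\prod_{j\notin J}P_j\,\varphi$ is in $H^1$ and is antisymmetric in $(x_j)_{j\in J}$. We apply Proposition \ref{p:neumann} in these variables. Using twice the orthogonality of $P$ and $P^\perp$ in the variables that are not involved, we get
\[
[\varphi_2]^2=\sum_J\ \sum_{i,j\in J,\ i<j}\int\frac{|\varphi^J|^2}{|x_i-x_j|^2}\leq C\ln(2n)\sum_J\sum_{j\in J}\|\nabla_j\varphi^J\|^2=C\ln(2n)\,T^\perp.
\]

The triangle inequality now gives $W(\varphi)\leq(1+\theta)W_n+C\theta^{-1}\ln(2n)T^\perp$. We conclude with \eqref{e:Tperp}, Lemma \ref{l:sea}, and the inequality $n^{7/4}\leq\theta n^2+\theta^{-1}n^{3/2}$.
\end{proof}

\subsection{From the square to the plane}\label{s:plane}
Let $N$ be large. We fix the parameters
\[
L:=\ln N,\qquad K:=L^{10},\qquad m\in\Z\mbox{ such that }L^3\leq2^m<2L^3.
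\]
Let $\psi\in C_c^\infty(\R^{2N})$ be antisymmetric and normalized. After a dilation and a translation, it is supported in $U^N$. We write $T:=T(\psi)$, and $\E$ for the expectation with respect to $|\psi(X)|^2dX\,dv$.

Let $\tau:=\tau_K(X)$ be built from the root $\omega_v$. Dividing each $R\in\tau$ into $4^m$ equal squares gives a finer partition $\tilde\tau$. For fixed $v$, both are rules. We set
\[
\rho:=\sum_{R\in\tau}\rho_R\bone_R,\qquad\tilde\rho:=\sum_{S\in\tilde\tau}\rho_S\bone_S,\qquad Y:=\|\rho\|_2^2,\qquad\tilde Y:=\|\tilde\rho\|_2^2=Y+\|\tilde\rho-\rho\|_2^2.
\]
The father of $R\in\tau$ contains two points, so $|R|^{-1}\leq8w(X)$. The sums to which we apply Lemma \ref{l:bracket} are thus bounded by an $N$-dependent multiple of $w(X)$, and the integrals converge absolutely.

We begin with the kinetic energy. A terminal square satisfies $|Q|^{-1}\leq K^{-2}\int_Q\rho^2$, and terminal squares are disjoint. By \eqref{e:terminal}, we get $\sum_\tau|R|^{-1}\leq CK^{-2}Y$ and $\sum_{\tilde\tau}|S|^{-1}\leq C16^mK^{-2}Y$. H\"older's inequality yields
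\begin{equation}\label{e:surface}
\sum_{R\in\tau}\frac{n_R^{3/2}}{|R|}\leq CL^{-2}Y,\qquad\sum_{S\in\tilde\tau}\frac{n_S^{3/2}}{|S|}\leq CL^{-2}\tilde Y.
\end{equation}
Then \eqref{e:kinetic} and Lemma \ref{l:bracket} give $(2\pi-CL^{-2})\,\E\tilde Y\leq T$. Define
\[
D:=(1+C_1L^{-2})T-2\pi\,\E Y,
\]
where $C_1$ is a sufficiently large absolute constant. We obtain
\begin{equation}\label{e:D}
\E\tilde Y\leq T,\qquad0\leq\E(\tilde Y-Y)\leq D,\qquad T-2\pi\,\E Y+C_0\,\E\sum_{R\in\tau}\frac{n_R^{3/2}}{|R|}\leq D.
\end{equation}

We turn to the interaction. Write $w=w_{\rm in}+w_{\rm out}$, where $w_{\rm in}$ collects the pairs that lie in the same square of $\tau$.

\begin{lemma}\label{l:out}
For all $\theta\in(0,1]$,
\[
\E\,w_{\rm out}\leq\frac12\,\E\,\Ic_\tau(\rho,\rho)+C\ln L\,\big(\theta T+\theta^{-1}D\big)+CL^{-1}T.
\]
\end{lemma}
\begin{proof}
Consider a pair of $w_{\rm out}$, with $x_i\in S$ and $x_j\in S'$, where $S,S'\in\tilde\tau$ and $\ell_S\geq\ell_{S'}$. We call it \emph{close} if $\dist(S,S')<L\ell_S$, and \emph{distant} otherwise.

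\emph{Close pairs.} Let $R\in\tau$ contain $S$. Then $x_j\notin R$ and $|x_i-x_j|\leq2L\ell_S\leq2L^{-2}\ell_R$. So the two points lie in different dyadic squares of some side $\ell\geq L^2|x_i-x_j|/2$. For fixed $X$, this has probability at most $8L^{-2}$, by \eqref{e:separate}. The close pairs therefore contribute at most $8L^{-2}W(\psi)$, which is bounded by $CL^{-1}T$ thanks to Proposition \ref{p:neumann}.

\emph{Distant pairs.} For all $x\in S$ and $y\in S'$, we have
\[
|x_i-x_j|^{-2}\leq|x-y|^{-2}+C\ell_S|x-y|^{-3}.
\]
We average over $S\times S'$ and sum over the pairs. For $f\geq0$, a decomposition into annuli gives
\begin{equation}\label{e:max}
\int_{|x-y|\geq t}\frac{f(y)}{|x-y|^3}\,dy\leq\frac Ct\,Mf(x).
\end{equation}
We use this with $t=L\ell_S$. By the maximal theorem, the distant pairs contribute at most
\[
\frac12\Ic_\tau(\tilde\rho,\tilde\rho)+\frac CL\int\tilde\rho\,M\tilde\rho\leq\frac12\Ic_\tau(\tilde\rho,\tilde\rho)+\frac CL\tilde Y.
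\]

\emph{From $\tilde\rho$ to $\rho$.} Set $g:=\tilde\rho-\rho$ and $f:=\tilde\rho+\rho$. For $R\in\tau$ with center $c_R$, let
\[
V_R(x):=\int_{\R^2\setminus R}\frac{f(y)}{|x-y|^2}\,dy-\int_{\R^2\setminus3R}\frac{f(y)}{|c_R-y|^2}\,dy.
\]
Since $\int_Rg=0$, we have $\Ic_\tau(\tilde\rho,\tilde\rho)-\Ic_\tau(\rho,\rho)=\Ic_\tau(g,f)=\sum_R\int_RgV_R$.

Take $x\in S\subset R$, with $S\in\tilde\tau$. By \eqref{e:max}, the points $y\notin3R$ contribute at most $CMf(x)$ to $|V_R(x)|$. The points of $3R\setminus3S$ satisfy $\ell_S\leq|x-y|\leq3\cdot2^m\ell_S$, so they contribute at most $Cm\,Mf(x)$. The remaining points lie in $3S\setminus S$. We average their contribution over $x\in S$ and use H\"older's inequality:
\[
\frac1{|S|}\int_S\int_{3S\setminus S}\frac{f(y)}{|x-y|^2}\,dy\,dx\leq\frac{2\pi}{|S|}\int_{3S\setminus S}f(y)\ln\frac{3\ell_S}{\dist(y,S)}\,dy\leq C\inf_S\big(M(f^{3/2})\big)^{2/3}.
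\]
The function $g$ is constant on each $S$. The maximal theorem in $L^2$ and in $L^{4/3}$ therefore gives
\[
|\Ic_\tau(g,f)|\leq Cm\|g\|_2\|f\|_2\leq C\ln L\,\big(\theta\tilde Y+\theta^{-1}(\tilde Y-Y)\big).
\]
It remains to take the expectation and to use \eqref{e:D}.
\end{proof}

By \eqref{e:Fbound}, the quantity $\Xi:=(L+\Lambda)Y-\Fc(\rho)$ is non-negative. The next estimate thus contains the upper bound in Theorem \ref{t:main} b), together with two remainder terms that we keep for Section \ref{s:optimal}.

\begin{proposition}\label{p:master}
For $N$ larger than an absolute constant,
\begin{equation}\label{e:master}
W(\psi)+\frac\pi2\,\E\,\Xi+\frac L8\,D\leq\frac14\Big(L+\Lambda-\frac12+C\frac{(\ln L)^{4/3}}{L^{1/3}}\Big)T.
\end{equation}
\end{proposition}
\begin{proof}
For $n\leq K$, we may replace $\ln(2n)$ by $C\ln L$ in \eqref{e:local}, because $\delta(\varphi)\geq0$. The coefficient of $T(\varphi)$ is then independent of $n$. After dividing by this coefficient, we can apply Lemma \ref{l:bracket} to the rule $\tau$, with $A_n:=0$ for $n>K$. With \eqref{e:D}, we get
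\[
\E\,w_{\rm in}\leq\frac\pi2\,\E\sum_{R\in\tau}\frac{n_R^2}{|R|}\Big(\ln n_R+\lambda_0-\frac12\Big)+C\ln L\,\big(\theta T+\theta^{-3}D\big).
\]
We add Lemma \ref{l:out} and recognize \eqref{e:step}. For an absolute constant $C_2$,
\[
W(\psi)\leq\frac\pi2\,\E\Big(\Fc(\rho)-\frac Y2\Big)+C_2\ln L\,\big(\theta T+\theta^{-3}D\big)+CL^{-1}T.
\]
By the definitions of $\Xi$ and $D$, the first term on the right hand side equals
\[
\frac14\Big(L+\Lambda-\frac12\Big)\big((1+C_1L^{-2})T-D\big)-\frac\pi2\,\E\,\Xi.
\]
Since $\Lambda\geq1/2$ and $D\geq0$, the choice $\theta^3=8C_2\ln L/L$ gives \eqref{e:master}.
\end{proof}

\begin{remark}
Bracketing costs a relative error of order $K^{-1/2}$, which has to be small compared with $1/L$. The squares must therefore hold many more than $L^2$ particles. With a constant of order $n$ in Proposition \ref{p:neumann}, as in \cite{HHLT}, the error would exceed the main term. The tree inequality reduces this loss to $\ln L$.
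\end{remark}

\subsection{Trial states}
\begin{proof}[Proof of Theorem \ref{t:main} b) and c)]
The upper bound in b) follows from Proposition \ref{p:master}. For the lower bound, fix a step function $\rho=\sum_{R\in\tau}n_R|R|^{-1}\bone_R$, with $n_R>0$ and $\sum n_R=1$. Let $\psi$ be the Slater determinant of the Dirichlet eigenfunctions of the squares $R\in\tau$ whose eigenvalues are at most $4\pi Nn_R/|R|$. By \eqref{e:weyl}, it has $N'\leq N$ particles and
\[
T(\psi)=2\pi N^2\|\rho\|_2^2+O(N^{3/2}).
\]
Let $\rho_N$ be its one-particle density. By \eqref{e:Pg}, $\rho_N/N$ is bounded and tends to $\rho$ almost everywhere. There is no exchange term between different squares. Hence Lemma \ref{l:sea}, dominated convergence and \eqref{e:step} give
\[
W(\psi)=\sum_{R\in\tau}\frac{W_{Nn_R}}{|R|}+\frac12\Ic_\tau(\rho_N,\rho_N)=\frac\pi2N^2\Big(\big(\ln N-\tfrac12\big)\|\rho\|_2^2+\Fc(\rho)+o(1)\Big).
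\]
Since $1/\kappa_N\geq1/\kappa_{N'}\geq W(\psi)/T(\psi)$, we obtain
\[
\liminf_{N\to\infty}\Big(\frac4{\kappa_N}-\ln N\Big)\geq\frac{\Fc(\rho)}{\|\rho\|_2^2}-\frac12.
\]
Proposition \ref{p:Lambda} completes the proof of b).

Finally, $N=N_c(\kappa)$ tends to infinity as $\kappa\to0^+$ and satisfies $4/\kappa_N\leq4/\kappa<4/\kappa_{N+1}$. Thus $4/\kappa=\ln N_c(\kappa)+\Lambda-\frac12+o(1)$, which is c).
\end{proof}

\section{Almost optimal states}\label{s:optimal}
We first show that maximizing sequences are compact up to the symmetries, by the method of Lieb \cite{Li}. Together with Proposition \ref{p:Lambda}, this proves Theorem \ref{t:main} a).

\begin{proposition}\label{p:compact}
Let $(\rho_k)$ be a maximizing sequence for \eqref{e:Lambda}. After suitable dilations and translations, a subsequence converges in $L^1$ to an element of $\Mc$.
\end{proposition}
\begin{proof}
We dilate so that $\|\rho_k\|_2=1$. By \eqref{e:logsob}, $\int\rho_k^2\ln\rho_k$ is bounded from above, and then so is $\Lc(\rho_k,\rho_k)$. The negative parts of both integrands are controlled by $\|\rho_k\|_1=1$. Hence $\|\rho_k\|_{\log}$ and $\int\Phi(\rho_k)$ are bounded, where $\Phi(t):=|t|+t^2\ln(1+|t|)$.

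In particular, $\sup_k\|\rho_k-H_t*\rho_k\|_2\to0$ as $t\to0$, so the sequence is precompact in $L^2_{\rm loc}$. For a fixed small $t$, we also get $1/4\leq\|H_t*\rho_k\|_2^2\leq\|H_t*\rho_k\|_\infty$. We translate so that $H_t*\rho_k(0)\geq1/5$. Along a subsequence, $\rho_k$ then tends to some $\sigma\in\Hr\setminus\{0\}$, almost everywhere and weakly for $\|\cdot\|_{\log}$. The remainder $f_k:=\rho_k-\sigma$ satisfies
\[
\|f_k\|_1\to1-\|\sigma\|_1<1,\qquad\|f_k\|_2^2\to1-\|\sigma\|_2^2,\qquad\Lc(\sigma,f_k)\to0.
\]

Let $j(t):=t^2\ln(4\pi|t|)$. Since $|j'(t)|\leq C\Phi(t)/|t|$, for every $\varepsilon>0$ there is $C_\varepsilon$ such that $|j(s+t)-j(s)|\leq\varepsilon\Phi(s)+C_\varepsilon\Phi(t)$. Moreover, $\int\Phi(f_k)$ is bounded and $\int\Phi(\sigma)$ is finite. Under these conditions, the Brezis--Lieb lemma \cite[Theorem 2]{BL} states that $\int|j(\rho_k)-j(f_k)-j(\sigma)|\to0$. By \eqref{e:Fbound},
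\[
\Lambda=\Fc(\sigma)+\lim_k\Fc(f_k)\leq\Fc(\sigma)+\Lambda\big(1-\|\sigma\|_2^2\big).
\]
Therefore $\Lambda\|\sigma\|_2^2\leq\Fc(\sigma)\leq(\Lambda+\ln\|\sigma\|_1)\|\sigma\|_2^2$. This forces $\|\sigma\|_1=1$. Hence $\sigma\in\Mc$ and $\|f_k\|_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} d)]
The function $d$ is invariant under dilations and translations. By density, we may assume that $\psi_N$ is as in Section \ref{s:plane}, whose notation we keep. The hypothesis, \eqref{e:main} and \eqref{e:master} give $\E\,\Xi=o(T)$ and $D=o(T)$.

Fix $\eta>0$ and let $G_v:=\{X,\ \Xi\leq\eta Y\}$. Then $\E(Y\bone_{G_v^c})\leq\E\,\Xi/\eta=o(T)$. The function $\rho$ does not change when points move inside a square of $\tau$. So we define a rule by taking $\tau(X)$ on $G_v$ and the empty family elsewhere. Lemma \ref{l:bracket}, \eqref{e:kinetic} and \eqref{e:surface} give
\[
\int_{[-1,0]^2}\int_{G_v}|\nabla\psi_N|^2\,dX\,dv\geq(2\pi-CL^{-2})\,\E(Y\bone_{G_v})=(1-o(1))\,T.
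\]
It is thus enough to prove that $d\leq\varepsilon$ on every $G_v$, when $\eta$ is small and $N$ is large.

Suppose the contrary. Then there is a sequence of configurations and roots with $N\to\infty$, $\Xi/Y\to0$ and $d(X)>\varepsilon$. The functions $\rho/N$ form a maximizing sequence. We dilate and translate $X$ and $\tau$ together. By Proposition \ref{p:compact}, we may assume that $\rho/N\to\sigma\in\Mc$ in $L^1$.

For a rectangle $B$, the difference $|n_B-\int_B\rho|$ is at most the sum of the $n_R$ over the squares $R\in\tau$ whose closure meets $\partial B$. Fix $t>0$ and sort these squares into three classes. Those of side at most $t$ lie in four strips of width $2t$. Those of side larger than $t$ which meet the disc $\{|x|\leq1/t\}$ are bounded in number by a function of $t$, and each one holds at most $K=o(N)$ points. The others lie outside this disc. Therefore
\[
\limsup d(X)\leq4\sup_\Sigma\int_\Sigma\sigma+\int_{|x|>1/t}\sigma,
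\]
where $\Sigma$ runs over the strips of width $2t$. Since $\sigma\in L^1$, the right hand side tends to $0$ with $t$. This is a contradiction.
\end{proof}

\appendix
\section{The free Fermi gas in a square}

We consider the Laplacian on $U$, with either Neumann or Dirichlet boundary conditions. Its eigenvalues are the numbers $|k|^2$, where $k\in\pi\Z^2$ has non-negative, respectively positive, entries. Counting lattice points, the number of eigenvalues in $[0,\lambda]$ is
\begin{equation}\label{e:weyl}
\Nc(\lambda)=\frac\lambda{4\pi}+O(1+\sqrt\lambda),\qquad\mbox{and }\Nc(\lambda)\leq\frac\lambda{4\pi}\mbox{ in the Dirichlet case.}
\end{equation}
For a real number $n\geq1$, let $P(x,y)$ be the kernel of the spectral projection on $[0,4\pi n]$. The normalized eigenfunctions are bounded by $2$, and their gradients by $2|k|$. Hence
\begin{equation}\label{e:Pbounds}
\|P(\cdot,x)\|_2^2\leq Cn,\qquad\|P(\cdot,x)-P(\cdot,y)\|_2^2\leq Cn^2|x-y|^2.
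\end{equation}
The interaction energy of the associated Slater determinant is
\begin{equation}\label{e:Wn}
W_n:=\frac12\int_U\int_U\frac{P(x,x)P(y,y)-P(x,y)^2}{|x-y|^2}\,dx\,dy.
\end{equation}
We compare $P$ with the function $g(z):=(2\pi)^{-2}\int_{|p|^2\leq4\pi n}e^{\rmi p\cdot z}dp$, which satisfies $|g|\leq g(0)=n$.

\begin{lemma}\label{l:sea}
For both boundary conditions, all $n\geq1$ and all $x,y\in U$,
\begin{equation}\label{e:Pg}
|P(x,y)-g(x-y)|\leq C\beta(x),\qquad\mbox{where }\beta(x):=\min\Big(n,\frac{\sqrt n}{\dist(x,\partial U)}\Big).
\end{equation}
Moreover,
\[
\Big|W_n-\frac\pi2\,n^2\Big(\ln n+\lambda_0-\frac12\Big)\Big|\leq Cn^{7/4}.
\]
\end{lemma}
\begin{proof}
Let $\Theta(z):=\frac14\sum e^{\rmi k\cdot z}$, where the sum runs over $k\in\pi\Z^2$ with $|k|^2\leq4\pi n$. Then $P(x,y)$ is the sum of $\Theta(x-y)$ and of three terms $\pm\Theta(x-y')$, where $y'$ is obtained from $y$ by changing the sign of one or both coordinates. Summing geometric series along the rows or the columns gives
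\[
|\Theta(z)|\leq C\min\Big(n,\frac{\sqrt n}{\dist(z_i,2\Z)}\Big),\qquad i=1,2.
\]
So the three reflected terms are bounded by $C\beta(x)$.

Now replace the disc in the definition of $g$ by the union of the squares of side $\pi$ centered at the above points $k$. This changes $g$ by at most $C\sqrt n$. The result is $\Theta(z)s(z)$, where $s(z):=\prod_i\frac{\sin(\pi z_i/2)}{\pi z_i/2}$. On $[-1,1]^2$, we have $|1-s(z)|\leq C|z|$ and $|\Theta(z)|\leq C\sqrt n/|z|$. Thus $|\Theta-g|\leq C\sqrt n$ there, and \eqref{e:Pg} follows.

The numerator in \eqref{e:Wn} is a Gram determinant. By \eqref{e:Pbounds}, it is at most $Cn^3|x-y|^2$, and the same bound holds for $n^2-g(x-y)^2$. We use this when $|x-y|\leq1/n$. Elsewhere, \eqref{e:Pg} shows that these two quantities differ by at most $Cn(\beta(x)+\beta(y))$. Since $\int_U\beta\leq C\sqrt n\ln(2n)$, we get
\[
W_n=\frac12\int_{\R^2}|U\cap(U-z)|\,\frac{n^2-g(z)^2}{|z|^2}\,dz+O\big(n^{3/2}\ln^2(2n)\big).
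\]

Let $p,u,u'$ be independent random vectors, where $p$ has density $|\widehat{\bone_U}|^2$ and $u,u'$ are uniform in the unit disc. Set $k_F:=\sqrt{4\pi n}$. Then $|U\cap(U-z)|=\E\,e^{\rmi p\cdot z}$ and $g(z)^2=n^2\,\E\,e^{\rmi k_F(u-u')\cdot z}$. By Lemma \ref{l:log}, the main term above equals
\[
\frac\pi2n^2\Big(\E\ln|p+k_F(u-u')|^2-\E\ln|p|^2\Big)=\frac\pi2n^2\Big(\ln n+\lambda_0+\E\,\zeta(p/k_F)\Big),
\]
where $\zeta(q):=\E\ln|q+u-u'|^2$.

By Newton's theorem, the mean of $\ln|u-u'|^2$ over $u'$ is $|u|^2-1$. Hence $\zeta(0)=-1/2$. The function $\zeta$ is Lipschitz and grows logarithmically, so $|\zeta(q)-\zeta(0)|\leq C|q|^{1/2}$. Finally, $\E|p|^{1/2}$ is finite, because $\bone_U\in H^{1/4}$. Therefore $\E\,\zeta(p/k_F)=-\frac12+O(n^{-1/4})$.
\end{proof}

\end{document}
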